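\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\be}{\beta}

\newtheorem*{Theorem}{Theorem}

\begin{document}

\title{Toda equations for Hurwitz numbers\\ without characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} We give an elementary proof of Okounkov's theorem
that the generating function for double Hurwitz numbers satisfies the
Hirota equations of the Toda lattice hierarchy. The equations are obtained
by multiplying two copies of one linear identity, and that identity comes from
differentiating an explicit exponential. No characters, Schur functions,
determinants, or fermions are used.
\end{abstract}

\section{Introduction}

\subsection{}

In \cite{O}, A.~Okounkov proved that the generating function $\tau$
for double Hurwitz numbers satisfies the bilinear equations of the Toda
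lattice hierarchy of Ueno and Takasaki \cite{UT}. These numbers count the
coverings of $\PP^1$ which have prescribed profiles over $0$ and $\infty$ and
whose remaining branch points are simple. The first of the equations contains
the recursion predicted by R.~Pandharipande \cite{P}.

In this note we derive all of these equations directly from the
description of coverings by permutations.

\subsection{}

The proof in \cite{O} has two stages. First, $\tau$ is expanded in Schur
functions. This takes Burnside's formula, the Frobenius formula for
characters, and the value of the central character on a transposition.
Second, the expansion is moved to the infinite wedge space, where the
boson--fermion correspondence supplies the Hirota equations.

Later treatments keep the first stage and generalize or replace the second.
The series is a member of the family of $\tau$-functions of Orlov and
Scherbin \cite{OS}; see \cite{GH,KL} for accounts based on Jucys--Murphy
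elements. The most elementary proof we know of, and the closest to ours, is
that of S.~R.~Carrell \cite{C}. It starts from the Schur expansion and uses,
in place of fermions, a combinatorial rule for the action of Bernstein's
operators on Schur functions.

\subsection{}

Our argument needs neither stage. Counting how a transposition changes the
cycles of a permutation gives $\tau=e^{\be W}K$, where $W$ is the
cut-and-join operator and $K$ is an exponential. We never diagonalize $W$.
Instead, we compute its action on the single function
$$
G=\exp\sum_{k\ge1}\frac{p_k\,p'_k+p_k-p'_k}{k}\,,
$$
which takes a few lines. The result is a \emph{linear} identity
\eqref{lin} for $\tau$. Applied to each of the two factors in a Hirota
equation, it matches the two sides term by term.

The complete proof is in Sections \ref{sdef}--\ref{sthm}. The only fact taken
for granted is that coverings are classified by their monodromy.
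Two exponential prefactors are misprinted in the statement of the theorem in
the arXiv version of \cite{O}. We prove the intended statement and explain
the correction in Section \ref{stoda}.

\subsection{}

The operator $W$ is due to Goulden and Jackson \cite{G,GJ}, and the formula
$\tau=e^{\be W}K$ is well known; see for example \cite{T1}. We include
its short proof. The connection of $W$ with vertex operators, and the fact
that it is a symmetry of the KP hierarchy, are also known \cite{LT,K,T1};
there they are obtained by means of Schur functions or fermions. Moving an
operator from one set of variables of $K$ to the other is a standard device,
as in Chapter VI of \cite{M}. The symmetric form of our identity \eqref{key}
was suggested by Friedman and Hanlon's computation of the Laplacian of the
chessboard complex \cite{FH}.

The identity \eqref{lin} is implicit in the earlier proofs. In the notation
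of \cite{O}, it corresponds to the fact that conjugation by
$q^He^{\be F_2}$ rescales each fermion $\psi_k$, and our last step
corresponds to the resulting invariance of $\sum\psi_k\otimes\psi_k^*$.
What we add is a direct route to \eqref{lin}, which makes both the
representation theory and the wedge space unnecessary.

\section{Transpositions and Toda equations}

\subsection{}\label{sdef}

Let $P=(p_1,p_2,\dots)$ and $P'=(p'_1,p'_2,\dots)$ be independent variables,
with $p_k$ and $p'_k$ of degree $k$. The indices $i,j,k,l$ always run
over the positive integers. For a permutation $\sigma\in S(d)$ with $m_k$
cycles of length $k$, put $p_\sigma=\prod p_k^{m_k}$, and define
$p'_\sigma$ in the same way.

Consider the possibly disconnected coverings of $\PP^1$ of degree $d$ with
profiles $\mu$ and $\nu$ over $0$ and $\infty$, simple ramification over
$b$ other fixed points, and no further ramification. The function $\tau$ of
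\cite{O} counts each of them with weight
$q^d\be^b\,\prod p_{\mu_i}\prod p'_{\nu_j}/b!$ divided by the order of its
automorphism group. Such coverings are the conjugation orbits of tuples of
monodromies with product $1$, and their automorphism groups are the
stabilizers. Therefore
\begin{equation}\label{def}
\tau(P,P',\be,q)=\sum_{d,b\ge0}\frac{q^d\,\be^b}{d!\,b!}
\sum_{\sigma,t_1,\dots,t_b} p_{\sigma t_1\cdots t_b}\;p'_\sigma\,,
\end{equation}
where $\sigma$ runs over $S(d)$ and each $t_i$ over the transpositions in
$S(d)$. The involution
$(\sigma,t_1,\dots,t_b)\mapsto(\sigma t_1\cdots t_b,t_b,\dots,t_1)$ shows that
\begin{equation}\label{sym}
\tau(P,P',\be,q)=\tau(P',P,\be,q)\,.
\end{equation}
There are $d!/\prod k^{m_k}m_k!$ permutations of a given cycle type, so the
value of $\tau$ at $\be=0$ is
$$
K=\exp\sum_k\frac{q^k\,p_k\,p'_k}{k}\,.
$$

\subsection{}

Introduce the operators
$$
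D_k=k\frac{\partial}{\partial p_k}\,,\quad
E=\sum_k p_kD_k\,,\quad
W=\frac12\sum_{i,j}\big(p_i\,p_j\,D_{i+j}+p_{i+j}\,D_iD_j\big)\,,
$$
and let $D'_k$, $E'$, $W'$ be the same operators in the variables $P'$.
The operator $E$ multiplies a monomial by its degree in $P$, and $W$
preserves this degree. We claim that
\begin{equation}\label{cj}
\sum_t p_{\sigma t}=W\,p_\sigma\,,
\end{equation}
where $t$ runs over the transpositions.

To see this, sum $p_{\sigma\cdot(x\,y)}$ over ordered pairs $x\ne y$, so that
each transposition occurs twice. If $x$ lies on a cycle of length $i+j$ and
$y=\sigma^i(x)$, then this cycle is cut into cycles of lengths $i$ and $j$.
For given $i,j$ the pair is determined by $x$, so these pairs contribute
$p_ip_jD_{i+j}\,p_\sigma$. If $x$ and $y$ lie on different cycles, of lengths
$i$ and $j$ respectively, then the two cycles are joined. These pairs
contribute $p_{i+j}D_iD_j\,p_\sigma$, and \eqref{cj} follows.

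Using \eqref{cj} $b$ times in \eqref{def}, and then the symmetry \eqref{sym},
we get
\begin{equation}\label{evol}
\tau=e^{\be W}K=e^{\be W'}K\,.
\end{equation}

\subsection{}

The main computation concerns the series
$$
G=\exp\sum_k\frac{p_k\,p'_k+p_k-p'_k}{k}=\sum_{d,d'\ge0}G_{d,d'}\,,
$$
where the polynomial $G_{d,d'}$ is homogeneous of degree $d$ in $P$ and $d'$
in $P'$. We set $G_{d,d'}=0$ if an index is negative. Since
$D_kG=(p'_k+1)\,G$ and $D'_kG=(p_k-1)\,G$, we have
\begin{align*}
2\,WG&=G\,\sum_{i,j}\Big[p_i\,p_j\,(p'_{i+j}+1)+p_{i+j}\,(p'_i+1)(p'_j+1)\Big]\,,\\
2\,W'G&=G\,\sum_{i,j}\Big[p'_i\,p'_j\,(p_{i+j}-1)+p'_{i+j}\,(p_i-1)(p_j-1)\Big]\,.
\end{align*}
In the difference of the two sums the cubic terms cancel. The quadratic terms
add up to $(\sum p_k)^2+(\sum p'_k)^2+2\sum_{k\ne l}p_k\,p'_l$, and the
linear terms to $\sum(k-1)(p_k-p'_k)$. Thus, with $A=\sum(p_k+p'_k)$,
$$
2\,(W-W')\,G=\Big(A^2+\sum_k k\,(p_k-p'_k)\Big)G
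-\sum_k\big(2p_k\,p'_k+p_k-p'_k\big)\,G\,.
$$
Because $(E-E')\,G=AG$ and $(E-E')A=\sum k\,(p_k-p'_k)$, the first term on
the right is $(E-E')^2G$. The subtracted term is $(E+E')\,G$. Hence
\begin{equation}\label{key}
2\,(W-W')\,G=\big((E-E')^2-E-E'\big)\,G\,.
\end{equation}

Write $\binom a2=a(a-1)/2$ for any $a\in\Z$. By \eqref{key}, the operator
$W'-W$ multiplies $G_{d,d+a}$ by $d-\binom a2$. As $W$ and $W'$ commute,
it follows that
\begin{equation}\label{eig}
e^{\be W'}\,G_{d,d+a}=e^{\be d-\be\binom a2}\;e^{\be W}\,G_{d,d+a}\,.
\end{equation}

\subsection{}

Put
$$
\vec z=(z,z^2,z^3,\dots)\,,\qquad \xi(P)=\sum_k\frac{p_k}{k\,z^k}\,,
$$
and let $[z^a]$ extract the coefficient of $z^a$. Shifting either argument of
$K$ produces $G$ with rescaled variables:
\begin{align*}
e^{\xi(P)}K(P-\vec z,P')
&=\exp\sum_k\frac{q^kp_k\,p'_k+z^{-k}p_k-(qz)^kp'_k}{k}\\
&=\sum_{d,d'}z^{-d}\,(qz)^{d'}\,G_{d,d'}\,,\\
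e^{-\xi(P')}K(P,P'+\vec z)
&=\exp\sum_k\frac{q^kp_k\,p'_k+(qz)^kp_k-z^{-k}p'_k}{k}\\
&=\sum_{d,d'}(qz)^{d}\,z^{-d'}\,G_{d,d'}\,.
\end{align*}
Apply $e^{\be W'}$ to the first formula and $e^{\be W}$ to the second. In each
case the operator commutes with the shift and with the prefactor, which
involve the other set of variables. So, by \eqref{evol}, it turns $K$ into
$\tau$, and we find
\begin{equation}\label{coef}
\begin{aligned}
{}[z^a]\,e^{\xi(P)}\,\tau(P-\vec z,P',\be,q)
&=\sum_d q^{d+a}\,e^{\be W'}G_{d,d+a}\,,\\
[z^{-a}]\,e^{-\xi(P')}\,\tau(P,P'+\vec z,\be,q)
&=\sum_d q^{d}\,e^{\be W}G_{d,d+a}\,.
\end{aligned}
\end{equation}
Comparing the right-hand sides by means of \eqref{eig} gives, for every
$a\in\Z$, the linear identity
\begin{multline}\label{lin}
[z^a]\,e^{\xi(P)}\,\tau(P-\vec z,P',\be,q)=\\
q^a\,e^{-\be\binom a2}\,[z^{-a}]\,e^{-\xi(P')}\,\tau(P,P'+\vec z,\be,e^\be q)\,.
\end{multline}

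\subsection{}\label{sthm}

Fix $m\in\Z$ and two more sequences of variables $S=(s_1,s_2,\dots)$ and
$S'=(s'_1,s'_2,\dots)$. We keep the abbreviations of \cite{O}:
\begin{align*}
\clubsuit&=\tau(P+S-\vec z,\,P'+S',\,\be,\,e^{m\be}q)\,,\\
\spadesuit&=\tau(P-S+\vec z,\,P'-S',\,\be,\,q)\,,\\
\diamondsuit&=\tau(P+S,\,P'+S'+\vec z,\,\be,\,e^{(m+1)\be}q)\,,\\
\heartsuit&=\tau(P-S,\,P'-S'-\vec z,\,\be,\,e^{-\be}q)\,.
\end{align*}
Let $a,c\in\Z$. In \eqref{lin}, replace $(P,P',q,a)$ first by
$(P+S,P'+S',e^{m\be}q,a)$ and then by $(P'-S',P-S,e^{-\be}q,-c)$. In the second
case use \eqref{sym} and $\binom{-c}2-c=\binom c2$, and move the scalar factor
to the other side. The results are
\begin{align*}
[z^a]\,e^{\xi(P+S)}\,\clubsuit
&=q^a\,e^{\be ma-\be\binom a2}\,[z^{-a}]\,e^{-\xi(P'+S')}\,\diamondsuit\,,\\
[z^c]\,e^{-\xi(P-S)}\,\spadesuit
&=q^c\,e^{\be\binom c2}\,[z^{-c}]\,e^{\xi(P'-S')}\,\heartsuit\,.
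\end{align*}
When $a+c=m+1$, the product of the two scalar factors does not depend on $a$,
because
$$
ma-\binom a2+\binom c2=ma+\frac{m(c-a)}2=\frac{m(m+1)}2\,.
$$
Now multiply the two identities and sum over all $a+c=m+1$. The sums are
finite in each order in $q$: by \eqref{coef}, in each of the four series the
coefficient of $z^n$ is a power series in $q$ divisible by $q^{\max(n,0)}$.
Since $\xi$ is linear, we have proved the following

\begin{Theorem} For every $m\in\Z$ and arbitrary $S$, $S'$,
\begin{equation}\label{Hirota}
q^{m+1}\,e^{m(m+1)\be/2}\,[z^{-1-m}]\,e^{-2\xi(S')}\,\diamondsuit\,\heartsuit
=[z^{m+1}]\,e^{2\xi(S)}\,\clubsuit\,\spadesuit\,.
\end{equation}
\end{Theorem}

\subsection{}\label{stoda}

Let us check that \eqref{Hirota} is the whole hierarchy. Take $p_k/k$ and
$-p'_k/k$ as the two families of times. A sequence $\tau_n(P,P')$ is a
$\tau$-function of the Toda lattice hierarchy \cite{UT,T2} when, for all
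$m,n\in\Z$,
\begin{multline}\label{UT}
[z^{-1-m}]\,e^{-2\xi(S')}\,
\tau_{n+m+1}(P+S,P'+S'+\vec z)\,\tau_{n-1}(P-S,P'-S'-\vec z)\\
=[z^{m+1}]\,e^{2\xi(S)}\,
\tau_{n+m}(P+S-\vec z,P'+S')\,\tau_{n}(P-S+\vec z,P'-S')\,.
\end{multline}
The sequence considered in \cite{O} is
$$
\tau_n=\gamma_n\,\tau(P,P',\be,e^{n\be}q)\,,\qquad
\gamma_n=q^{n^2/2}\,e^{n(4n^2-1)\be/24}\,.
$$
From $\gamma_{n+1}/\gamma_n=q^{n+1/2}e^{(n+1/2)^2\be/2}$ we get
$$
\frac{\gamma_{n+m+1}\,\gamma_{n-1}}{\gamma_{n+m}\,\gamma_n}
=(e^{n\be}q)^{m+1}\,e^{m(m+1)\be/2}\,.
$$
So \eqref{UT} for this sequence is exactly \eqref{Hirota} with $e^{n\be}q$ in
place of $q$.

The theorem of \cite{O} is obtained there by this same substitution. In the
arXiv version, however, the left and right prefactors are printed as
$e^{-2\sum k s_k/z^k}$ and $e^{2\sum k s'_k/z^k}$, that is, with $S$ and $S'$
interchanged and with $k$ in place of $1/k$. These are misprints. With the
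printed prefactors, the coefficient of $q$ for $m=0$ would read
$-2s_1=-2s'_1$. For $m=1$ and $\be=0$, the coefficient of $q^2$ on the right
is $2(s'_1)^2-s'_2$, which agrees with the weight $1/k$ on the left and not
with the weight $k$.

\subsection{}

Finally, we recover the two special cases singled out in \cite{O}. Take $m=0$
in \eqref{Hirota}, set $S$ and $s'_2,s'_3,\dots$ to zero, and compare the terms
linear in $s'_1$. After division by $-2\tau^2$ this gives
$$
\frac{\partial^2\log\tau}{\partial p_1\,\partial p'_1}
=q\,\frac{\tau(P,P',\be,e^\be q)\;\tau(P,P',\be,e^{-\be}q)}
{\tau(P,P',\be,q)^2}\,.
$$
Now let $p_k=p'_k=0$ for $k\ge2$. Then $H=\log\tau$, which counts connected
coverings, is a function of $\be$ and $e^u=q\,p_1\,p'_1$, and the last formula
turns into Pandharipande's equation \cite{P}
$$
\frac{\partial^2H}{\partial u^2}
=\exp\big(u+H(u+\be)-2H(u)+H(u-\be)\big)\,.
$$

\end{document}
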